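\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\X}{\mathcal{X}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eta}{\mathrm{H}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\FTV}{\mathcal{F}_{\mathrm{TV}}}
\newcommand{\dtv}{d_{\mathrm{TV}}\bigl(\mathscr{L}(\Xi),\mathscr{L}(\Eta)\bigr)}

\title{Gibbs point process approximation:\\ Total variation bounds using a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

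\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Schuhmacher and Stucki that bounds the total variation distance between two Gibbs point processes by an $L^1$-distance between their conditional intensities. The hypotheses are unchanged. The constant is smaller, and an example shows that it is sharp.

The proof applies an elementary maximum principle to a discounted Stein equation. It needs no Markov process, coupling time or ergodic theorem, and it covers reference measures with atoms directly.

\medskip\noindent
\emph{MSC subject classifications.} Primary 60G55; secondary 82B21.

\noindent
\emph{Key words and phrases.} Conditional intensity, maximum principle, pairwise interaction process, Stein's method, total variation distance.
\end{abstract}

\section{Introduction}

Gibbs processes are the standard models for interacting points in spatial statistics and statistical physics [\citet{mw04}, Chapter~6]. Their conditional intensities are usually explicit, whereas their densities contain an intractable normalizing constant. One would therefore like to compare two such processes through their conditional intensities alone.

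The general result of this kind is Theorem~4 of \citet{ss14}. If $\Xi$ and $\Eta$ have conditional intensities $\nu$ and $\lambda$, and $\lambda$ satisfies a stability condition, then
\[
\dtv\le c_1(\lambda)\int_\X\E\bigl|\nu(x\mid\Xi)-\lambda(x\mid\Xi)\bigr|\,\al(dx),
\]
with an explicit bound on $c_1(\lambda)$. No assumption of low activity is made.

The original proof follows the generator approach to Stein's method [\citet{b88}, \citet{bb92}]. It constructs a coupling of two spatial birth--death processes, analyses its jump chain, dominates the number of noncommon points by a chain on the integers, and computes the absorption times of that chain. Integrability of the coupling time then yields a solution of the Stein equation. A separate randomization argument deals with atoms of the reference measure.

The purpose of this paper is to prove the theorem, with a better constant, without these steps. We replace the Stein equation by the discounted equation $rh-\A h=f$, where $\A$ is the birth--death generator and $r>0$. This equation is solved by monotone iteration. We bound the increments of $h$, uniformly in $r$, by evaluating the equation at a single pair of configurations. The Georgii--Nguyen--Zessin equation and the limit $r\to0$ then give the theorem. The only point process result needed is Mecke's formula.

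Several ingredients come from earlier work. The operator $\A$, the way we pair its transitions, and the use of the Georgii--Nguyen--Zessin equation are those of \citet{ss14}, and our recursion~\eqref{eq:rec} is a variant of theirs. Estimating a modulus of continuity by maximizing $h(\xi)-h(\eta)-g(\operatorname{dist}(\xi,\eta))$ is the method of \citet{il90} for elliptic equations. \citet{pp13} explain that it is the analytic counterpart of coupling with a well-chosen function of the distance, as in \citet{cw97}. On graphs, \citet{mw19} derive gradient estimates from a maximum principle. Letting a discount vanish is a standard device in ergodic control.

Later work close to the theorem also relies on coupled dynamics. \citet{sw24} extend it to spatial random graphs, \citet{bgp24} show that the number of noncommon points contracts for pair potentials at low activity, and \citet{rr19} compare stationary distributions of Glauber dynamics. We know of no earlier proof of the theorem by a maximum principle.

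Section~\ref{sec:pre} fixes the notation and Section~\ref{sec:main} states the results. The maximum principle is established in Section~\ref{sec:max}, and the proofs are completed in Section~\ref{sec:stein}.

\section{Prerequisites}\label{sec:pre}

Throughout, $\X$ is a compact metric space and $\al\ne0$ is a finite Borel measure on $\X$, possibly with atoms. We write $\NN$ for the space of finite counting measures on $\X$ with its usual $\sigma$-algebra, $\varnothing$ for the zero measure, and $\mathrm{Po}_1$ for the distribution of the Poisson process with intensity measure $\al$. Points are always counted with multiplicity. Put $|\xi|=\xi(\X)$, and let $\xi\wedge\eta$ be the largest configuration contained in both $\xi$ and $\eta$. The number of noncommon points is
\[
\|\xi-\eta\|=|\xi-(\xi\wedge\eta)|+|\eta-(\xi\wedge\eta)|.
\]
With $\FTV$ denoting the class of measurable $f\colon\NN\to[0,1]$, we have
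\[
\dtv=\sup_{f\in\FTV}|\E f(\Xi)-\E f(\Eta)|.
\]

\begin{definition}
Let $\lambda\colon\X\times\NN\to\mathbb{R}_+$ be measurable. We say that $\Eta$ is a \emph{Gibbs process} with \emph{conditional intensity} $\lambda$, and write $\Eta\sim\mathrm{Gibbs}(\lambda)$, if $\Eta$ has a $\mathrm{Po}_1$-density $u$ such that
\[
u(\xi+\delta_x)=\lambda(x\mid\xi)\,u(\xi)\qquad\text{for all }x\in\X,\ \xi\in\NN.
\]
\end{definition}

Such a $\lambda$ exists precisely when $u$ is hereditary, that is, when $u(\xi)=0$ implies $u(\xi+\delta_x)=0$ for all $x$. The usual convention sets $\lambda(x\mid\xi)=0$ where $u(\xi)=0$. Our results hold for this and for any other choice.

Mecke's formula [\citet{lp18}, Chapter~4] states that, for $\Pi\sim\mathrm{Po}_1$ and measurable $\psi\ge0$,
\[
\E\int_\X\psi(x,\Pi-\delta_x)\,\Pi(dx)=\E\int_\X\psi(x,\Pi)\,\al(dx).
\]
Applied to $\psi(x,\xi)u(\xi+\delta_x)$, it gives the \emph{Georgii--Nguyen--Zessin equation}
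\begin{equation}\label{eq:gnz}
\E\int_\X\psi(x,\Eta-\delta_x)\,\Eta(dx)=\E\int_\X\psi(x,\Eta)\,\lambda(x\mid\Eta)\,\al(dx).
\end{equation}
If $\E|\Eta|<\infty$, this extends by linearity to bounded $\psi$ of either sign.

We write $\bar\lambda(\xi)=\int_\X\lambda(x\mid\xi)\,\al(dx)$. The stability condition on the approximating process is
\begin{equation}\tag{S}\label{eq:S}
M:=\sup_{\xi\in\NN}\bar\lambda(\xi)<\infty.
\end{equation}
Under \eqref{eq:S}, the numbers
\[
b_n=\sup_{\|\xi-\eta\|=n}\int_\X\bigl|\lambda(x\mid\xi)-\lambda(x\mid\eta)\bigr|\,\al(dx),\qquad n\ge1,
\]
are at most $2M$. Empty products and $0^0$ are equal to $1$.

\section{Total variation bounds}\label{sec:main}

We state the results here and prove them in Section~\ref{sec:stein}.

\begin{theorem}\label{thm:main}
Let $\Xi\sim\mathrm{Gibbs}(\nu)$ and $\Eta\sim\mathrm{Gibbs}(\lambda)$, where $\lambda$ satisfies \eqref{eq:S}. Then
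\begin{equation}\label{eq:main}
\dtv\le K\int_\X\E\bigl|\nu(x\mid\Xi)-\lambda(x\mid\Xi)\bigr|\,\al(dx),
\end{equation}
where
\[
K=\sum_{i=1}^\infty\frac{b_1\cdots b_{i-1}}{i!}<\infty.
\]
Moreover, for every $n^*\in\mathbb{N}\cup\{\infty\}$, with $\varepsilon=b_1$ and $c=\sup_{n\ge n^*}b_n$,
\begin{equation}\label{eq:K}
K\le(n^*-1)!\,\varepsilon^{n^*-1}\sum_{i=n^*}^\infty\frac{c^{\,i-n^*}}{i!}
+\sum_{i=1}^{n^*-1}\frac{\varepsilon^{i-1}}{i}.
\end{equation}
The first summand is omitted when $n^*=\infty$.
\end{theorem}

\begin{remark}[Comparison with the original bound]
Theorem~4 of \citet{ss14} asserts \eqref{eq:main} with a finite constant $c_1(\lambda)$ that is at most
\[
(n^*-1)!\Bigl(\frac{\varepsilon}{c}\Bigr)^{n^*-1}
\Biggl(\frac1c\sum_{i=n^*}^\infty\frac{c^i}{i!}
+\int_0^c\frac1s\sum_{i=n^*}^\infty\frac{s^i}{i!}\,ds\Biggr)
+\frac{1+\varepsilon}{\varepsilon}\sum_{i=1}^{n^*-1}\frac{\varepsilon^i}{i},
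\]
for the same $\varepsilon$ and $c$ and the same convention at $n^*=\infty$. Deleting the integral and replacing $1+\varepsilon$ by $1$ turns this expression into the right-hand side of \eqref{eq:K}. The cases $\varepsilon=0$ and $c=0$, defined there as limits, follow by continuity. Thus Theorem~\ref{thm:main} implies their theorem for every $n^*$. Remark~\ref{rem:factor} shows that $K$ also bounds their Stein factor.
\end{remark}

\begin{remark}[Special cases]
The choice $n^*=1$ gives $K\le(e^c-1)/c$. For $\varepsilon<1$, the choice $n^*=\infty$ gives $K\le-\varepsilon^{-1}\log(1-\varepsilon)$. If $\lambda(x\mid\xi)$ does not depend on $\xi$, so that $\Eta$ is a Poisson process, then $K=1$.
\end{remark}

An \emph{inhibitory pairwise interaction process}, denoted by $\mathrm{PIP}(\beta,\varphi)$, has conditional intensity $\beta(x)\prod_{y\in\xi}\varphi(x,y)$, where $\beta\ge0$ is integrable and $\varphi\colon\X^2\to[0,1]$ is measurable and symmetric. For such processes we recover Theorem~8 of \citet{ss14} with the new constant.

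\begin{corollary}\label{cor:pip}
Let $\Xi\sim\mathrm{PIP}(\beta,\varphi_1)$ and $\Eta\sim\mathrm{PIP}(\beta,\varphi_2)$ be inhibitory, and put $\nu(y)=\E\nu(y\mid\Xi)$. Then
\[
\dtv\le K\int_\X\int_\X\beta(x)\nu(y)\bigl|\varphi_1(x,y)-\varphi_2(x,y)\bigr|\,\al(dx)\,\al(dy),
\]
and in \eqref{eq:K} we have $c\le\int\beta\,d\al$ and $\varepsilon=\sup_y\int\beta(x)(1-\varphi_2(x,y))\,\al(dx)$.
\end{corollary}

\begin{example}[Sharpness]
Suppose $\al(\X)=1$ and fix $\varepsilon,c>0$. Let $q_k=\min(k\varepsilon,c)$ for $k\ge1$, and let $q_0=t\in(0,q_1]$. Take $\Eta$ with density proportional to $q_0\cdots q_{|\xi|-1}$. Then $\lambda(x\mid\xi)=q_{|\xi|}$, so $b_n\le\min(n\varepsilon,c)$ for all $n$. Take $\Xi=\varnothing$, which is a Gibbs process with $\nu=0$. The integral in \eqref{eq:main} equals $t$, while
\[
\dtv=\mathbb{P}(\Eta\ne\varnothing)=\frac{tK^*}{1+tK^*},
\qquad K^*=\sum_{i=1}^\infty\frac{q_1\cdots q_{i-1}}{i!}.
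\]
The number $K^*$ is the right-hand side of \eqref{eq:K} for $n^*=\lceil c/\varepsilon\rceil$. Letting $t\to0$, we see that no smaller constant is valid for all $\lambda$ with $b_n\le\min(n\varepsilon,c)$, $n\ge1$.
\end{example}

\section{A maximum principle for the birth--death generator}\label{sec:max}

Assume \eqref{eq:S}. For bounded measurable $h\colon\NN\to\mathbb{R}$, put $\nabla_x^\pm h(\xi)=h(\xi\pm\delta_x)-h(\xi)$ and
\[
\A h(\xi)=\int_\X\nabla_x^+h(\xi)\,\lambda(x\mid\xi)\,\al(dx)+\int_\X\nabla_x^-h(\xi)\,\xi(dx).
\]
We call the two integrals the birth term and the death term. For $f\in\FTV$ and $r>0$, consider the \emph{discounted Stein equation}
\begin{equation}\label{eq:stein}
rh-\A h=f.
\end{equation}

\begin{lemma}\label{lem:exist}
Equation \eqref{eq:stein} has a bounded measurable solution.
\end{lemma}

\begin{proof}
The equation is equivalent to $h=Th$, where
\[
Th(\xi)=\frac{f(\xi)+\int h(\xi+\delta_x)\lambda(x\mid\xi)\,\al(dx)+\int h(\xi-\delta_x)\,\xi(dx)}{r+\bar\lambda(\xi)+|\xi|}.
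\]
The map $T$ preserves order and sends the set of measurable functions $\NN\to[0,1/r]$ into itself. Hence the iterates $T^k0$ increase to a function in this set, which is a fixed point by monotone convergence.
\end{proof}

To estimate the increments of a solution, define
\[
a_n=\sum_{i=n}^\infty\frac{b_n\cdots b_{i-1}}{n(n+1)\cdots i},\qquad
g(n)=a_1+\dots+a_n,\qquad g(0)=0.
\]
The series converge because $b_n\le2M$. The function $g$ is increasing, and $g(1)=a_1=K$. Splitting off the term $i=n$ gives
\begin{equation}\label{eq:rec}
na_n=1+b_na_{n+1},\qquad n\ge1.
\end{equation}

\begin{proposition}\label{prop:max}
Every bounded measurable solution $h$ of \eqref{eq:stein} satisfies
\[
h(\xi)-h(\eta)\le g(\|\xi-\eta\|)\qquad\text{for all }\xi,\eta\in\NN.
\]
In particular, $|\nabla_x^+h(\xi)|\le K$ for all $x$ and $\xi$.
\end{proposition}

\begin{proof}
Let $\Phi(\xi,\eta)=h(\xi)-h(\eta)-g(\|\xi-\eta\|)$ and $S=\sup\Phi<\infty$. Suppose that $S>0$, and let $0<\theta<S$. Among the pairs with $\Phi(\xi,\eta)>S-\theta$, fix one for which $|\xi|+|\eta|$ is \emph{smallest}. Since $\Phi$ vanishes on the diagonal, $n:=\|\xi-\eta\|\ge1$.

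By this choice, passing to any other pair $(\xi',\eta')$ raises $\Phi$ by at most $\theta$, and passing to a pair with fewer points does not raise it at all. That is,
\begin{equation}\label{eq:move}
\bigl[h(\xi')-h(\xi)\bigr]-\bigl[h(\eta')-h(\eta)\bigr]\le g(\|\xi'-\eta'\|)-g(n)+\theta,
\end{equation}
and $\theta$ may be omitted if $|\xi'|+|\eta'|<|\xi|+|\eta|$. We use this to bound $\A h(\xi)-\A h(\eta)$.

\emph{Deaths.} With $\zeta=\xi\wedge\eta$, the difference of the death terms is
\[
\int\bigl[\nabla_x^-h(\xi)-\nabla_x^-h(\eta)\bigr]\,\zeta(dx)
+\int\nabla_x^-h(\xi)\,(\xi-\zeta)(dx)
+\int\bigl[-\nabla_x^-h(\eta)\bigr]\,(\eta-\zeta)(dx).
\]
Removing a common point from both configurations leaves their distance at $n$. Removing a noncommon point lowers it to $n-1$. By \eqref{eq:move} without $\theta$, the first integrand is at most $0$ and the other two are at most $-a_n$. There are $n$ noncommon points, so the sum is at most $-na_n$.

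\emph{Births.} With $m(x)=\min\{\lambda(x\mid\xi),\lambda(x\mid\eta)\}$, the difference of the birth terms is the $\al$-integral of
\[
\bigl[\nabla_x^+h(\xi)-\nabla_x^+h(\eta)\bigr]m(x)
+\bigl[\nabla_x^+h(\xi)\bigr]\bigl(\lambda(x\mid\xi)-m(x)\bigr)
+\bigl[-\nabla_x^+h(\eta)\bigr]\bigl(\lambda(x\mid\eta)-m(x)\bigr).
\]
Adding $x$ to both configurations leaves their distance at $n$. Adding it to only one gives distance at most $n+1$. By \eqref{eq:move} and the monotonicity of $g$, the first square bracket is at most $\theta$ and the other two are at most $a_{n+1}+\theta$. The displayed expression is therefore at most
\[
a_{n+1}\bigl|\lambda(x\mid\xi)-\lambda(x\mid\eta)\bigr|+\theta\max\{\lambda(x\mid\xi),\lambda(x\mid\eta)\},
\]
whose integral is at most $b_na_{n+1}+2M\theta$.

Adding the two estimates and using \eqref{eq:rec}, we obtain $\A h(\xi)-\A h(\eta)\le-1+2M\theta$. Equation \eqref{eq:stein} and $0\le f\le1$ now give
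\[
r(S-\theta)<r\bigl(h(\xi)-h(\eta)\bigr)=f(\xi)-f(\eta)+\A h(\xi)-\A h(\eta)\le2M\theta.
\]
For small $\theta$ this contradicts $S>0$. Hence $\Phi\le0$.
\end{proof}

\section{Stein's method and proofs of the main results}\label{sec:stein}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Denote the integral in \eqref{eq:main} by $\Delta$. We may assume that $\Delta<\infty$. Equation \eqref{eq:gnz} with $\psi=1$, for $\Eta$ and for $\Xi$, gives $\E|\Eta|\le M$ and $\E|\Xi|\le M+\Delta$.

Fix $f\in\FTV$ and $r>0$, and take $h$ from Lemma~\ref{lem:exist}. By Proposition~\ref{prop:max}, $|\nabla_x^+h|\le K$, and consequently $|h(\xi)-h(\varnothing)|\le K|\xi|$. Apply \eqref{eq:gnz} for both processes to the bounded function $\psi(x,\xi)=\nabla_x^+h(\xi)$. Since $\psi(x,\xi-\delta_x)=-\nabla_x^-h(\xi)$, this yields
\[
\E\A h(\Eta)=0,\qquad
\E\A h(\Xi)=\E\int_\X\nabla_x^+h(\Xi)\bigl(\lambda(x\mid\Xi)-\nu(x\mid\Xi)\bigr)\,\al(dx).
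\]
Taking expectations in \eqref{eq:stein}, we conclude that
\[
|\E f(\Xi)-\E f(\Eta)|\le r\,|\E h(\Xi)-\E h(\Eta)|+|\E\A h(\Xi)|\le rK(2M+\Delta)+K\Delta.
\]
Letting $r\to0$ and taking the supremum over $f$ proves \eqref{eq:main}.

For \eqref{eq:K}, note that configurations at distance $n$ are joined by $n$ additions or removals of single points. So $b_n\le n\varepsilon$ by the triangle inequality. Also $b_n\le c$ for $n\ge n^*$. Hence
\[
b_1\cdots b_{i-1}\le
\begin{cases}
(i-1)!\,\varepsilon^{i-1},&i<n^*,\\
(n^*-1)!\,\varepsilon^{n^*-1}c^{\,i-n^*},&i\ge n^*.
\end{cases}
\]
Dividing by $i!$ and summing over $i$ gives \eqref{eq:K}.
\end{proof}

\begin{remark}
The only property of $\Xi$ used above is its Georgii--Nguyen--Zessin equation. If that equation holds with a kernel $\boldsymbol{\nu}(dx\mid\xi)$ in place of $\nu(x\mid\xi)\al(dx)$, the same proof applies with
\[
\Delta=\E\bigl\|\boldsymbol{\nu}(dx\mid\Xi)-\lambda(x\mid\Xi)\al(dx)\bigr\|,
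\]
where $\|\cdot\|$ is the total variation norm. This covers the extension to Papangelou kernels in Remark~7 of \citet{ss14}.
\end{remark}

\begin{remark}[The Stein factor]\label{rem:factor}
The constant used by \citet{ss14} is the supremum of $|\nabla_x^+h_f(\xi)|$ over $f\in\FTV$, $x$ and $\xi$. Here $h_f$ is the absolutely convergent integral
\[
h_f(\xi)=-\int_0^\infty\bigl[\E f(Z_\xi(t))-\E f(\Eta)\bigr]\,dt,
\]
and $Z_\xi$ is the birth--death process with generator $\A$ started at $\xi$. Our proof does not involve these objects, but it bounds this constant too. Put $h_r(\xi)=\int_0^\infty e^{-rt}\,\E f(Z_\xi(t))\,dt$. Conditioning on the first jump shows that $h_r=Th_r$, so $|\nabla_x^+h_r|\le K$ by Proposition~\ref{prop:max}. By dominated convergence, $\nabla_x^+h_r(\xi)\to-\nabla_x^+h_f(\xi)$ as $r\to0$. Thus the Stein factor is at most $K$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:pip}]
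Since $0\le\lambda(x\mid\xi)\le\beta(x)$, condition \eqref{eq:S} holds and $c\le\int\beta\,d\al$. The formula for $\varepsilon$ follows from
\[
\lambda(x\mid\xi)-\lambda(x\mid\xi+\delta_y)=\lambda(x\mid\xi)\bigl(1-\varphi_2(x,y)\bigr)
\]
and $\lambda(x\mid\varnothing)=\beta(x)$. For numbers in $[0,1]$ we have $|\prod s_i-\prod t_i|\le\sum|s_i-t_i|$, so that
\[
\bigl|\nu(x\mid\Xi)-\lambda(x\mid\Xi)\bigr|\le\beta(x)\int_\X\bigl|\varphi_1(x,y)-\varphi_2(x,y)\bigr|\,\Xi(dy).
\]
By \eqref{eq:gnz}, taking the expectation replaces $\Xi(dy)$ by $\nu(y)\,\al(dy)$. Inserting the result in \eqref{eq:main} completes the proof.
\end{proof}

\end{document}
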